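\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\T{{\mathsf T}}
\def\Wh{{\mathcal W}}
\def\Kb{{\mathcal K}}
\def\Hs{{\mathcal H}}
\def\p{{\mathfrak p}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mm}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4\end{smallmatrix}\right)}
\newcommand{\mb}[4]{\begin{pmatrix} #1 & #2\\ #3 & #4\end{pmatrix}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
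\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{A contour integral and cusp forms on $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pollack's theorem that $G_2$ has nonzero cuspidal modular forms of arbitrarily large weight with algebraic Fourier coefficients. The forms are Pollack's: theta lifts of Siegel cusp forms to $\SO(4,4)$, restricted to $G_2$. We obtain their properties from Poisson summation and one residue formula, which yields both the differential equation and the Bessel functions in the Fourier expansion. The argument gives level one cusp forms with integer coefficients in every even weight $w\geq 10$.
\end{abstract}
\maketitle

\section{Introduction}
Gan, Gross and Savin \cite{GGS} defined modular forms on the split group $G_2$ by means of the quaternionic discrete series of Gross and Wallach \cite{GW}. A modular form of weight $w$ can be viewed as a $\Sym^{2w}(\C^2)$-valued automorphic function in the kernel of a first order operator $D_w$. By a multiplicity one theorem of Wallach \cite{Wal}, made explicit by Pollack \cite{PolQDS,PolG2}, such a function has scalar Fourier coefficients, indexed by binary cubic forms. Nothing in the definition suggests that these numbers are algebraic. The purpose of this note is to give a short proof of the following theorem, which for large weights is the main result of \cite{PolSK}.

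\begin{theorem}\label{thm:main}
For every even $w\geq 10$, there is a nonzero cuspidal modular form on $G_2$ of weight $w$ and level one whose Fourier coefficients are integers. In particular, nonzero cusp forms with algebraic Fourier coefficients exist in arbitrarily large weight.
\end{theorem}

We keep the construction of \cite{PolSK}, which lifts a Siegel cusp form to $\SO(4,4)$ and, following an idea of Rallis and Schiffmann \cite{RS}, restricts to $G_2$. The test function, the function $A_w$ and the formula for the coefficients below are all due to Pollack. His proof uses the Weil representation and the theory of pluriharmonic polynomials. It checks the differential equation on lifts of Poincar\'e series by a long Lie algebra calculation, identifies an archimedean integral through the theory of Whittaker functions on $\SO(4,4)$, and takes cuspidality from a theorem of Rallis \cite{Ral}.

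None of these is needed here. Poisson summation along a maximal isotropic subspace makes the theta kernel modular term by term, and the degenerate terms then drop out. We write $A_w$ as a residue. In this form its differential equation holds under the integral sign, and its Fourier transform is a Gaussian integral. The answer is the $K$-Bessel function that defines Fourier coefficients on $G_2$, and its support gives cuspidality. Multiplicity one enters only to give meaning to the words ``Fourier coefficient''.

The tools have a history. Unfolding a theta lift after a partial Fourier transform is the method of \cite{PS,Ral}, also used in \cite{PolSK}; for classical versions see Borcherds \cite{Bor}, and \cite{KZ,MS}. Our contour integral is an instance of Penrose's twistor transform, which was applied to quaternionic spaces and representations in \cite{NPV,GNPP}. The analogue for $\SO(3,n+1)$ of our Fourier transform was computed in \cite{PolRank3}. What we add is the use of a single residue formula for both archimedean steps, and the elementary proof that results.

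The lift has been studied further in \cite{JMNPR,McG}, and the Poincar\'e series method has been carried over to $\mathrm U(2,n)$ in \cite{HMY}. Pollack \cite{PolExc} later gave a second construction of cusp forms on $G_2$ with integer coefficients, starting from the minimal modular form on $E_8$. With a Siegel--Weil theorem, it shows that in even weight at least $6$ the whole cuspidal space has a basis with algebraic coefficients. We do not reprove that stronger statement.

Theorem \ref{thm:main} follows from the next result, which is the second theorem of \cite{PolSK} without the assumption that the weight is large. See Theorem \ref{thm:formula} for the formula for the coefficients.

\begin{theorem}\label{thm:lift}
Let $F=\sum_{T>0}a_F(T)q^T$ be a Siegel cusp form of weight $w$ for $\Sp_4(\Z)$, with coefficients in a ring $R\subseteq\C$. Its normalized theta lift restricts to a cuspidal modular form on $G_2$ of weight $w$ and level one, with coefficients in $R$. One of these coefficients is $a_F(\mm1001)$, so the restriction is nonzero when this number is.
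\end{theorem}

\section{Generalities on $G_2$}
In this section we fix coordinates and recall the definition of modular forms. For the standard facts on the structure of $G_2$, see \cite{SV}, \cite{GGS} and \cite[sections 2 and 3]{PolG2}.

\subsection{Definitions and notation}
We assume $w\geq4$. This is harmless, as nonzero cusp forms for $\Sp_4(\Z)$ have weight at least $10$ \cite{Igu}. The sign $\doteq$ means equality up to a nonzero factor depending only on $w$. For a square matrix $C$, put $e(C)=\exp(2\pi i\tr C)$. A matrix $t\in M_2(\R)$ acts on $\R^2=\C$ as $\zeta\mapsto\alpha\zeta+\beta\bar\zeta$ for unique $\alpha=\alpha(t)$ and $\beta=\beta(t)$ in $\C$. One has $\det t=|\alpha|^2-|\beta|^2$, and the Euclidean norm is given by $\|t\|^2=2|\alpha|^2+2|\beta|^2$.

Let $V$ be the space of pairs $(a,b)$ of column vectors in $\R^4$, with quadratic form $a^\T b$ and lattice $L=\Z^4\oplus\Z^4$. We regard $v=(v_1,v_2)\in V^2$ as a pair $(a,b)$ of $4\times2$ matrices, on which $\GL_2$ acts from the right. Set
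\begin{equation}\label{eq:S}
v_\pm=a\pm b,\qquad S(v)=\tfrac12(a^\T b+b^\T a)=\tfrac14(v_+^\T v_+-v_-^\T v_-).
\end{equation}
Let $H$ be the identity component of $\SO(V)$, acting from the left. The two factors of its maximal compact subgroup $K_H=\SO(4)\times\SO(4)$ act on $a+b$ and $a-b$. For a skew matrix $\sigma\in M_4(\R)$, define $n_\sigma\in H$ by $n_\sigma(a,b)=(a,b+\sigma a)$.

Let $U=\R^2$ be the subspace of $V$ with coordinates $b_1,b_2$, let $V_0$ be the subspace with coordinates $a_3,a_4,b_3,b_4$, and put $L_0=L\cap V_0$. For $B\in V_0^2$, let $z_B\in M_2(\R)$ be the lower block of $B_+$. Then for $t\in U^2=M_2(\R)$,
\[
(B+t)_+=\binom{t}{z_B},\qquad S(B+t)=S(B).
\]
By \eqref{eq:S}, $z_B$ is invertible when $S(B)>0$. Let $N_H$ be the unipotent radical of the stabilizer of $U$. Its center $Z$ consists of the $n_\sigma$ with $\sigma$ supported in the upper left $2\times2$ block. The rule $n\xi=\xi+\nu(n)\xi$, for $\xi\in V_0$, defines an isomorphism $\nu:N_H/Z\to\Hom(V_0,U)$. The unitary characters of $N_H$ are $\chi_B(n)=e(\nu(n)B)$, for $B\in V_0^2$.

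\subsection{The group $G_2$}\label{subsec:G2}
Identify $(a,b)\in V$ with the pair of matrices
\[
\xi=\mb{b_4}{a_3}{b_3}{-a_4},\qquad \eta=\mb{b_1}{-a_2}{b_2}{a_1}.
\]
The Cayley--Dickson product $(\xi,\eta)(\xi',\eta')=(\xi\xi'+\eta'\eta^*,\ \xi^*\eta'+\xi'\eta)$, where $*$ is the adjugate, makes $V$ the split octonions, with norm $-a^\T b$ and maximal order $L$. Its automorphism group is $G=G_2(\R)\subseteq H$, and $G(\Z)$ is the stabilizer of $L$.

The stabilizer of $U$ in $G$ is the Heisenberg parabolic $MN$. Here $N=G\cap N_H$ contains $Z$, and $m\in M=\GL_2(\R)$ acts by $(\xi,\eta)\mapsto(m\xi m^{-1},\,m\eta\diag(1,\det m)^{-1})$. The image $\nu(N)$ is the unique irreducible four-dimensional $M$-submodule of $\Hom(V_0,U)$. It is therefore spanned by the maps $\xi\mapsto\det(u,\xi u)u$, for $u\in\R^2$. So the restriction of $\chi_B$ to $N$ determines, and is determined by, the binary cubic form
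\[
f_B(u)=u_1\det(u,B_1u)+u_2\det(u,B_2u).
\]
We call this restriction $\chi_f$, where $f=f_B$. The linear map $B\mapsto f_B$ is surjective. For $u=(1,-i)^\T$ one has $\det(u,\xi u)=(a_3+b_3)+i(a_4+b_4)$, and hence
\begin{equation}\label{eq:fi}
f_B(i,1)=-2i\,\alpha(z_B),\qquad |f_B(i,1)|^2=\|z_B\|^2+2\det z_B.
\end{equation}
Put $B\cdot m=(m^{-1}B_1m,\,m^{-1}B_2m)m$ and $(f\cdot m)(u)=\det(m)^{-1}f(mu)$. Then $f_{B\cdot m}=f_B\cdot m$ and $S(B\cdot m)=m^\T S(B)m$.

The involution $(a,b)\mapsto(-b,-a)$ is the automorphism $(\xi,\eta)\mapsto(\epsilon\xi\epsilon^{-1},-\epsilon\eta\epsilon^{-1})$, where $\epsilon=\mm0{-1}10$. So $K=G\cap K_H$ is maximal compact in $G$. It is the product, modulo $\pm1$, of a long root $\SU(2)$ and a short root $\SU(2)$. If $E$ and $E'$ are their respective standard representations, then
\begin{equation}\label{eq:Ktypes}
V\otimes\C=(E\otimes E')\oplus\Sym^2E'\oplus\C,\qquad \p=E\otimes W,\qquad W=\Sym^3E',
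\end{equation}
where $\p$ is the complexified noncompact part of the Lie algebra and the first summand is $\{a=b\}$.

To make $E$ explicit, attach to $c=a+b\in\R^4$ two linear forms in variables $x,y$:
\[
\ell(c)=(c_1+ic_2)x+(c_3+ic_4)y,\qquad \ell'(c)=-(c_3-ic_4)x+(c_1-ic_2)y.
\]
Their coefficients form the usual matrix of a quaternion. Thus one $\SU(2)$ in $\SO(4)$ mixes $\ell$ and $\ell'$, and the other acts on $x,y$. The rotation by $\vartheta$ in $M$ multiplies $c_1+ic_2$ by $e^{i\vartheta}$ and $c_3+ic_4$ by $e^{-2i\vartheta}$, so it has weights $\pm3/2$ on $x,y$. The weight $3$ does not occur in $V$, and so not in $\Sym^2E'$. Therefore $E=\C x+\C y$, and the action of $K$ on $\Sym^{2w}E$ extends to $K_H$.

\subsection{Modular forms}\label{subsec:MF}
For a function $\Phi$ on $G$, put $\nabla\Phi=\sum X_i\Phi\otimes X_i^\vee$, where $X_i$ and $X_i^\vee$ are dual bases of $\p$. A \emph{modular form} of weight $w$ and level one is a smooth function $\Phi:G(\Z)\backslash G\to\Sym^{2w}E$ of moderate growth such that $\Phi(gk)=k^{-1}\Phi(g)$ for $k\in K$ and $D_w\Phi=0$. Here $D_w\Phi$ is the second component of $\nabla\Phi$ in
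\[
\Sym^{2w}E\otimes E\otimes W=(\Sym^{2w+1}E\otimes W)\oplus(\Sym^{2w-1}E\otimes W).
\]

Let $K_j$ be the $K$-Bessel function. For $\kappa\in\C^\times$, and a nonzero cubic form $f$ that splits over $\R$, put
\begin{align*}
\Kb(\kappa)&=\sum_{|j|\leq w}\left(\frac{|\kappa|}{\kappa}\right)^jK_j(|\kappa|)\frac{x^{w+j}y^{w-j}}{(w+j)!(w-j)!},\\
\Wh_f(nmk)&=\chi_f(n)\det(m)^{w+1}\,k^{-1}\Kb\big(2\pi(f\cdot m)(i,1)\big)\qquad(n\in N,\ m\in\GL_2^+(\R),\ k\in K).
\end{align*}
The multiplicity one theorem \cite{Wal,PolQDS} says that, for $f\neq0$, the $K$-equivariant solutions of $D_w\Phi=0$ on $G$ that have moderate growth and transform under $N$ by $\chi_f$ are the multiples of $\Wh_f$ if $f$ splits over $\R$, and are zero otherwise. So the constant term of a modular form along $Z$ is
\[
\Phi_Z=\Phi_N+\sum_fa_\Phi(f)\Wh_f
\]
(see \cite[Theorem 3.4]{PolG2}), and the $a_\Phi(f)$ are by definition its \emph{Fourier coefficients}.

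The following lemma is standard; compare \cite[section 8]{GGS}.

\begin{lemma}\label{lem:Z}
Let $\Phi$ be a smooth vector-valued function on $G(\Z)\backslash G$.
\begin{enumerate}
\item If $\Phi_Z=0$, then $\Phi=0$.
\item If only $\chi_f$ with $f$ of nonzero discriminant occur in $\Phi_Z$, then $\Phi$ is cuspidal.
\end{enumerate}
\end{lemma}
\begin{proof}
The root groups of the two highest roots form a plane $Z'\supseteq Z$, which is the standard representation of the $\SL_2$ of the long simple root. Every character of $Z'(\Z)\backslash Z'$ is $\SL_2(\Z)$-conjugate to one that is trivial on $Z$. So if $\Phi_Z=0$, all Fourier coefficients of $\Phi$ along $Z'$ vanish.

Let $N'$ be the unipotent radical of the other standard maximal parabolic. The $f$ with $\chi_f$ trivial on $N\cap N'$ form a line stable under a Borel subgroup of $M$, so they are the multiples of a cube. In case (2), the constant term along $N\cap N'$ thus vanishes, and with it those along $N$ and $N'$.
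\end{proof}

\section{The theta lift}
In this section we define the lift and unfold it. Let $\Gamma=\Sp_4(\Z)$, and write $\tau=X+iY$ for a point of the Siegel upper half-space $\Hs_2$.

\subsection{Test data}
For a $4\times2$ matrix $c$ with columns $c',c''$, define
\[
p(c)=\tfrac1{2i}\big(\ell(c')\ell'(c'')-\ell(c'')\ell'(c')\big)\in\Sym^2E.
\]
This is $\SO(4)$-equivariant, and $p(cr)=\det(r)p(c)$. For all numerical values of $x,y$, the forms $\ell,\ell'$ span an isotropic subspace of the dual of $\C^4$, so $p^w$ is harmonic. Substituting, one finds
\begin{equation}\label{eq:p}
p\binom t1=\alpha x^2+(1-|\alpha|^2+|\beta|^2)xy-\bar\alpha y^2\qquad(\alpha=\alpha(t),\ \beta=\beta(t)).
\end{equation}
This form has discriminant $\det(1+t^\T t)$. By homogeneity, $p(c)$ has discriminant $\det(c^\T c)$ for all $c$.

Put $\phi(v,Y)=p(v_+)^w\exp(-\pi\tr(v_+Yv_+^\T))$. The theta kernel is
\[
\theta(g,\tau)=\det(Y)^2\sum_{v\in L^2}\phi(g^{-1}v,Y)\,e(S(v)\bar\tau)\qquad(g\in H).
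\]
By \eqref{eq:S}, the summand is a Schwartz function of $v=(a,b)$. Poisson summation in $b$ gives $\theta(g,\tau)=\sum_{\omega\in M_4(\Z)}\Psi_g(\omega,\tau)$, where $\omega=(a\ d)$ and
\[
\Psi_g(\omega,\tau)=\det(Y)^2\int_{M_{4,2}(\R)}\phi(g^{-1}(a,b),Y)\,e\big(b^\T(a\bar\tau+d)\big)\,db.
\]
Let $\omega_i=(a_i\ d_i)$ be the rows of $\omega$, and let $\langle\omega_i,\omega_j\rangle=d_ia_j^\T-a_id_j^\T$ be the symplectic form. Translating $b$ gives
\begin{equation}\label{eq:sigma}
\Psi_{n_\sigma g}(\omega,\tau)=e\Big(\sum_{i<j}\sigma_{ij}\langle\omega_i,\omega_j\rangle\Big)\Psi_g(\omega,\tau).
\end{equation}

\begin{lemma}\label{lem:modular}
For $\gamma=\mm**CD\in\Sp_4(\R)$, one has $\Psi_g(\omega,\gamma\tau)=\det(C\tau+D)^w\Psi_g(\omega\gamma,\tau)$.
\end{lemma}
\begin{proof}
Suppose first that $g=1$, and put $\rho=a\bar\tau+d$. Take $a+b$ as the variable of integration. Hecke's formula for the Fourier transform of a harmonic polynomial times a Gaussian gives
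\begin{align*}
\Psi_1(\omega,\tau)&=p(i\rho Y^{-1})^w\exp(-\pi\tr(\rho Y^{-1}\rho^\T))\,e(-a^\T\rho)\\
&=(-\det Y)^{-w}p(\rho)^w\exp(-\pi\tr(\rho Y^{-1}\bar\rho^\T)),
\end{align*}
since $\bar\rho=\rho+2iaY$. Passing from $(\omega\gamma,\tau)$ to $(\omega,\gamma\tau)$ replaces $\rho$ by $\rho(C\bar\tau+D)^{-1}$ and $Y^{-1}$ by $(C\bar\tau+D)Y^{-1}(C\tau+D)^\T$. This proves the case $g=1$.

If $g(a,b)=(h^{-1}a,h^\T b)$ with $h\in\GL_4^+(\R)$, then $\Psi_g(\omega,\tau)=\det(h)^2\Psi_1(h\omega,\tau)$. Also $\Psi_{gk}=k^{-1}\Psi_g$ for $k\in K_H$. The general case follows from \eqref{eq:sigma} and the Iwasawa decomposition.
\end{proof}

Thus $\theta$ has weight $w$ in $\tau$. Let $F(\tau)=\sum_{T>0}a_F(T)e(T\tau)$ be a cusp form of weight $w$ for $\Gamma$. Then $F^c(\tau)=\overline{F(-\bar\tau)}$ is one too, and we define the lift by
\begin{equation}\label{eq:lift}
\Theta(g)=\int_{\Gamma\backslash\Hs_2}\theta(g,\tau)F(-\bar\tau)\det(Y)^{w-3}\,dX\,dY.
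\end{equation}
(Using $F(-\bar\tau)$ in place of $\overline{F(\tau)}$ removes a complex conjugation from the formulas of \cite{PolSK}.) On Siegel's fundamental domain, $\sum_\omega\|\Psi_g(\omega,\tau)\|$ and the derivatives of $\theta$ in $g$ grow at most polynomially in $\|g\|$ and $\tr Y$, while $F$ decays exponentially in $\tr Y$. So $\Theta$ is smooth and of moderate growth, and the sum and integral converge absolutely, locally uniformly in $g$. Clearly $\Theta$ is left invariant under the stabilizer of $L$, and $\Theta(gk)=k^{-1}\Theta(g)$ for $k\in K_H$.

\subsection{The Fourier coefficients of the lift}
We first discard the degenerate terms.

\begin{lemma}\label{lem:singular}
A $\Gamma$-orbit of singular matrices $\omega$ contributes $0$ to \eqref{eq:lift}.
\end{lemma}
\begin{proof}
As $\Gamma$ is transitive on primitive vectors, we may assume that the first column of $\omega$ is zero. The stabilizer $Q$ of $\omega$ in $\Sp_4(\R)$ then contains the real translations of $\tau_{11}$. It is an extension, over $\Q$, of a symplectic group by a unipotent group (either may be trivial), so $\Gamma\cap Q$ has finite covolume in $Q$. Unfold the contribution of the orbit to $(\Gamma\cap Q)\backslash\Hs_2$. By Lemma \ref{lem:modular}, $\Psi_g(\omega,\cdot)$ is invariant under the weight $w$ action of $Q$. We may therefore replace $F^c$ by the average $F'$ of $F^c|_w\gamma$ over $\gamma\in(\Gamma\cap Q)\backslash Q$.

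Like $F^c$, the function $F'$ is holomorphic with $\det(Y)^{w/2}|F'|$ bounded. Being also $Q$-invariant, it is independent of $\tau_{11}$. Letting $\tau_{11}\to i\infty$ shows that $F'=0$.
\end{proof}

For a real $4\times2$ matrix $c$ of rank two, put
\[
A_w(c)=p(c)^w\det(c^\T c)^{-w-1/2},
\]
and write $A_w(v)=A_w(v_+)$. Then $A_w(cr)=\det(r)^{w}|\det r|^{-2w-1}A_w(c)$. For $B\in V_0^2$ with $S(B)>0$, put
\[
J_B(g)=\int_{M_2(\R)}A_w(g^{-1}(B+t))\,e(t)\,dt.
\]
When $S(v)>0$ we have $v_-^\T v_-\leq v_+^\T v_+$, so $\det(v_+^\T v_+)$ is comparable to $\|v_1\wedge v_2\|^2$. Hence $A_w(g^{-1}v)$ and its derivatives in $g$ are $O(\|v_1\wedge v_2\|^{-w-1})$, locally uniformly in $g$. For $v=B+t$ this is $O((1+\|t\|)^{-w-1})$. So $J_B$ converges absolutely and can be differentiated under the integral.

Let $\mathcal R$ be a set of representatives for $\SL_2(\Z)\backslash\{r\in M_2(\Z):\det r>0\}$.

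\begin{proposition}\label{prop:unfold}
On $H$ one has the absolutely convergent expansion
\[
\Theta_Z\doteq\sum_{B\in L_0^2,\ S(B)>0}a_\Theta(B)J_B,\qquad a_\Theta(B)=\sum_{r\in\mathcal R,\ Br^{-1}\in L_0^2}\det(r)^{w-1}a_F(S(Br^{-1})).
\]
\end{proposition}
The sum over $r$ is finite, because $\det(r)^2$ divides the positive integer $4\det S(B)$.
\begin{proof}
By \eqref{eq:sigma}, $\Theta_Z$ is the contribution to \eqref{eq:lift} of the $\omega$ with $\langle\omega_1,\omega_2\rangle=0$. By Lemma \ref{lem:singular}, we may omit those with $\omega_1,\omega_2$ dependent. For the others, $\omega_1$ and $\omega_2$ span a Lagrangian plane. They are thus the rows of $(0\ r^\T)\gamma$ for unique $r\in\mathcal R$ and $\gamma\in\Gamma_\infty\backslash\Gamma$, where $\Gamma_\infty$ is the group of integral translations. Unfold, and undo the Poisson summation in the last two rows of $d$. This gives
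\[
\Theta_Z(g)\doteq\sum_{r\in\mathcal R}\int_{\Gamma_\infty\backslash\Hs_2}\sum_{B\in L_0^2}I_{B,r}(g,Y)\,e(S(B)\bar\tau)F(-\bar\tau)\det(Y)^{w-1}\,dX\,dY,
\]
where $I_{B,r}(g,Y)=\int_{M_2(\R)}\phi(g^{-1}(B+t),Y)e(tr)\,dt$. The integral over $X$ replaces $e(S(B)\bar\tau)F(-\bar\tau)$ by $a_F(S(B))$, which is zero unless $S(B)>0$.

Translating $t$ shows that $I_{B,r}(ng,Y)=\chi_{Br}(n)I_{B,r}(g,Y)$ for $n\in N_H$. So each Fourier coefficient of $\Theta_Z$ along $N_H/Z$ comes from the finitely many $(B,r)$ with a given product $Br$. A linear change of the variable $Y$ gives $\int_{Y>0}\phi(v,Y)\det(Y)^{w-1}dY\doteq A_w(v)$. Hence the pair $(B,r)$ contributes $a_F(S(B))$ times
\[
\int_{M_2(\R)}A_w(g^{-1}(B+t))\,e(tr)\,dt=\det(r)^{w-1}J_{Br}(g),
\]
where we substituted $tr^{-1}$ for $t$. The bound on $A_w$ above justifies exchanging the integrals over $Y$ and $t$. Finally, the Fourier series of a smooth function on a torus converges absolutely.
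\end{proof}

\section{The archimedean integral}
In this section we show that $J_B$ is annihilated by $D_w$, and we evaluate it. Both results come from writing $A_w$ as a residue.

\subsection{The function $A_w$ as a residue}
The formula we need is the following.

\begin{lemma}\label{lem:residue}
Let $P(x,y)$ be a complex quadratic form and $\zeta_0$ a simple root of $P(\zeta,1)$. Let $\delta=\partial_\zeta P(\zeta_0,1)$, a square root of the discriminant of $P$. Then
\[
\Res_{\zeta=\zeta_0}\frac{(x-\zeta y)^{2w}}{P(\zeta,1)^{w+1}}\,d\zeta=(-1)^w\binom{2w}{w}\frac{P(x,y)^w}{\delta^{2w+1}}.
\]
\end{lemma}
\begin{proof}
Write $P=\delta\,l_0l_1$, with $l_0=x-\zeta_0y$ and $l_1=y+\mu l_0$ for some $\mu\in\C$. The substitution $\zeta=\zeta_0+s/(1-\mu s)$ turns the differential into $(l_0-sl_1)^{2w}(\delta s)^{-w-1}ds$.
\end{proof}

\begin{proposition}\label{prop:D}
If $S(v)>0$, the function $g\mapsto A_w(g^{-1}v)$ on $G$ is annihilated by $D_w$. Hence so is the restriction of $J_B$ to $G$.
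\end{proposition}
\begin{proof}
Put $P_g=p((g^{-1}v)_+)$. Its gradient, an element of $\Sym^2E\otimes E\otimes W$, is a $K$-equivariant linear function of $g^{-1}(v_1\wedge v_2)\in\wedge^2V$. By \eqref{eq:Ktypes}, $\Sym^3E$ does not occur in $\wedge^2V\otimes\C$. So the gradient is killed by the multiplication map $\Sym^2E\otimes E\to\Sym^3E$. Evaluating at $(x,y)=(\zeta,1)$, we find that the gradient of the scalar function $P_g(\zeta,1)$ lies in $(x-\zeta y)\otimes W$. Therefore
\[
\nabla\frac{(x-\zeta y)^{2w}}{P_g(\zeta,1)^{w+1}}\in(x-\zeta y)^{2w}\otimes(x-\zeta y)\otimes W\subseteq\Sym^{2w+1}E\otimes W.
\]
By Lemma \ref{lem:residue}, $A_w(g^{-1}v)$ is, locally in $g$, a constant times the integral of this function of $\zeta$ over a fixed circle.
\end{proof}

\subsection{The Fourier transform}
We now open the circle into a vertical line.

\begin{proposition}\label{prop:FT}
For $z\in\GL_2(\R)$,
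\[
\int_{M_2(\R)}A_w\binom t1e(tz)\,dt\doteq\begin{cases}\det(z)^{w-1}\Kb(-4\pi i\,\alpha(z))&\text{if }\det z>0,\\0&\text{if }\det z<0.\end{cases}
\]
\end{proposition}
\begin{proof}
Write $\alpha,\beta$ for $\alpha(t),\beta(t)$, and put $\kappa=2\pi\alpha(z)$ and $\kappa'=2\pi\overline{\beta(z)}$. Then $e(tz)=e^{2i\re(\alpha\kappa+\beta\kappa')}$, and $\Delta:=|\kappa|^2-|\kappa'|^2=4\pi^2\det z$. Let $A^j$ be the coefficient of $x^{w+j}y^{w-j}/((w+j)!(w-j)!)$ in $A_w\binom t1$. By \eqref{eq:p}, exchanging $x$ and $y$ amounts to replacing $\alpha$ by $-\bar\alpha$. On both sides of the proposition it thus amounts to replacing $\kappa$ by $-\bar\kappa$, and we may assume $j\geq0$.

Let $P$ be the form \eqref{eq:p}, with $\alpha\neq0$, and put $\zeta=-s/\alpha$. Then
\[
P(\zeta,1)=\zeta(1-s)R(s),\qquad R(s)=1+\frac{|\alpha|^2}{s}+\frac{|\beta|^2}{1-s}.
\]
The real quadratic polynomial $s(1-s)R(s)=-\alpha P(\zeta,1)$ has leading coefficient $-1$ and is positive on $(0,1)$. So it has exactly one root to the left of the line $\re s=\frac12$, and its derivative $\delta$ at that root is positive. Apply Lemma \ref{lem:residue} to this root and move the contour to the line. We get
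\begin{align*}
A^j&=\frac{w!^2}{2\pi i}\int_{\re s=1/2}\frac{\alpha^j\,ds}{s^{j+1}(1-s)^{w+1}R(s)^{w+1}}\\
&=\frac{w!}{2\pi i}\int_{\re s=1/2}\int_0^\infty\frac{\alpha^je^{-\lambda R(s)}}{s^{j+1}(1-s)^{w+1}}\,\lambda^w\,d\lambda\,ds.
\end{align*}
On the line, $\re R(s)=1+(|\alpha|^2+|\beta|^2)/(2|s|^2)$. The absolute value of the last integrand thus has integral $O(|s|^{2-w}\lambda^{w-2-j/2}e^{-\lambda})$ over $(\alpha,\beta)\in\C^2$. As $w\geq4$, we may integrate in any order.

The integrals over $\alpha$ and $\beta$ are instances of
\[
\int_\C\alpha^je^{-\mu|\alpha|^2+2i\re(\alpha\kappa)}\,d\alpha=\pi(i\bar\kappa)^j\mu^{-j-1}e^{-|\kappa|^2/\mu}\qquad(\re\mu>0).
\]
So, up to a factor independent of $j$ and $z$, the Fourier transform of $A^j$ is
\[
(i\bar\kappa)^j\int_0^\infty\lambda^{w-j-2}e^{-\lambda-|\kappa|^2/\lambda}\left(\frac1{2\pi i}\int_{\re s=1/2}\frac{e^{(1-s)\Delta/\lambda}}{(1-s)^w}\,ds\right)d\lambda.
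\]
The expression in parentheses is $0$ if $\Delta<0$, and is $(\Delta/\lambda)^{w-1}/(w-1)!$ if $\Delta>0$. In the second case we are left with $\Delta^{w-1}/(w-1)!$ times
\[
(i\bar\kappa)^j\int_0^\infty\lambda^{-j-1}e^{-\lambda-|\kappa|^2/\lambda}\,d\lambda=2\left(\frac{i\bar\kappa}{|\kappa|}\right)^jK_j(2|\kappa|).
\]
This is twice the $j$th component of $\Kb(-2i\kappa)$.
\end{proof}

Call $B\in V_0^2$ \emph{positive} if $S(B)>0$ and $\det z_B>0$. Because $\det z_B$ does not vanish where $S(B)>0$, positivity is preserved by the connected group $\GL_2^+(\R)$.

\begin{corollary}\label{cor:J}
Suppose $S(B)>0$. On $G$, one has $J_B\doteq\Wh_{f_B}$ if $B$ is positive, and $J_B=0$ otherwise.
\end{corollary}
\begin{proof}
The substitution $t\mapsto tz_B$ shows that $J_B(1)$ is $\det(z_B)^w|\det z_B|^{1-2w}$ times the integral of Proposition \ref{prop:FT} with $z=z_B$. So by \eqref{eq:fi}, $J_B(1)\doteq\Kb(2\pi f_B(i,1))$ if $B$ is positive, and $J_B(1)=0$ otherwise. For $m\in\GL_2^+(\R)$, one has $A_w(m^{-1}(B+t))=\det(m)^{w+1}A_w(B\cdot m+m^{-1}tm)$. Hence
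\[
J_B(nmk)=\chi_{f_B}(n)\det(m)^{w+1}k^{-1}J_{B\cdot m}(1).\qedhere
\]
\end{proof}

\section{Cusp forms on $G_2$}
In this section we restrict the expansion of $\Theta_Z$ to $G$ and prove the theorems of the introduction.

\subsection{Positive pairs}
We need three facts about the map $B\mapsto f_B$. All of them come from \eqref{eq:fi}.

\begin{lemma}\label{lem:positive}
Put $f_0=u_1^3-3u_1u_2^2$.
\begin{enumerate}
\item If $B$ is positive, then $f_B$ has three distinct real linear factors.
\item For each $f$, only finitely many positive $B\in L_0^2$ have $f_B=f$.
\item The only positive $B\in L_0^2$ with $f_B=f_0$ is $B_0=\left(\mm0110,\mm100{-1}\right)$, and $a_\Theta(B_0)=a_F(\mm1001)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:fi}, $(f_B\cdot m)(i,1)\neq0$ for all $m\in\GL_2^+(\R)$. So $f_B(\zeta,1)$ has no root in the upper half-plane, and $f_B$ splits over $\R$. Positivity is an open condition and $B\mapsto f_B$ is an open map, so all nearby cubic forms split too. This excludes a repeated factor, and proves (1).

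By \eqref{eq:S} and \eqref{eq:fi}, $\|B_-\|\leq\|B_+\|\leq|f_B(i,1)|$ for positive $B$. This proves (2).

Suppose $B\in L_0^2$ is positive with $f_B=f_0$, and put $z=z_B$. By \eqref{eq:fi}, $\alpha(z)=2$ and $\|z\|^2+2\det z=16$. Since $S(B)$ is half-integral and positive definite, \eqref{eq:S} gives
\[
\|z\|^2=4\tr S(B)+\|B_-\|^2\geq8+\|B_-\|^2,\qquad(\det z)^2\geq16\det S(B)\geq12.
\]
As $\det z$ is a positive integer, this forces $\det z=4$ and $B_-=0$. Then $\beta(z)=0$, so $z$ is twice the identity. Thus the matrices $a,b$ of $B$ are both $\binom01$, which says that $B=B_0$. Conversely, $B_0$ is positive, $f_{B_0}=f_0$ and $S(B_0)=\mm1001$. Finally, for $r\in\mathcal R$, the pair $B_0r^{-1}$ is integral only if $r\in\SL_2(\Z)$.
\end{proof}

\subsection{The Fourier expansion}
The following is the precise form of Theorem \ref{thm:lift}.

\begin{theorem}\label{thm:formula}
After division by a nonzero constant depending only on $w$, the restriction of $\Theta$ to $G$ is a cuspidal modular form $\Phi$ of weight $w$ and level one. Its Fourier coefficients are the finite sums
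\[
a_\Phi(f)=\sum_{\substack{B\in L_0^2\text{ positive}\\ f_B=f}}\ \sum_{\substack{r\in\mathcal R\\ Br^{-1}\in L_0^2}}\det(r)^{w-1}a_F(S(Br^{-1})).
\]
In particular, $a_\Phi(u_1^3-3u_1u_2^2)=a_F(\mm1001)$.
\end{theorem}
\begin{proof}
Proposition \ref{prop:unfold} and Corollary \ref{cor:J} give $\Phi_Z=\sum_fa_\Phi(f)\Wh_f$, with $a_\Phi(f)$ as stated. By Lemma \ref{lem:positive}, each term is a finite linear combination of the $J_B$, and the coefficient at $f_0$ is as claimed. By Proposition \ref{prop:D}, every Fourier coefficient of $(D_w\Phi)_Z$ along $N$ vanishes. So $D_w\Phi=0$, by Lemma \ref{lem:Z}(1). Only forms $f$ of nonzero discriminant occur, so $\Phi$ is cuspidal by Lemma \ref{lem:Z}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Igusa's cusp forms $\chi_{10}$ and $\chi_{12}$, of weights $10$ and $12$, can be normalized to have integer coefficients, those at $\mm1001$ being $-2$ and $10$. (They are the Maass lifts of the Jacobi forms $\phi_{10,1}$ and $\phi_{12,1}$ of \cite[sections 3 and 6]{EZ}.) The genus two theta series $E_4$ of the $E_8$ lattice has weight $4$, integer coefficients and constant term $1$. If $\mm1001=T+T'$ with half-integral $T>0$ and $T'\geq0$, then $T'$ has zero diagonal, so $T'=0$. Multiplying a cusp form by $E_4$ therefore does not change its coefficient at $\mm1001$. Now apply Theorem \ref{thm:formula} to $\chi_{10}E_4^k$ and $\chi_{12}E_4^k$, for $k\geq0$.
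\end{proof}

We close by comparing with the adelic definitions. By strong approximation, $\Phi$ is a function on $G_2(\Q)\backslash G_2(\A)/G_2(\widehat\Z)$. Since $G_2(\A_f)=N(\Q)M(\Q)G_2(\widehat\Z)$, its Fourier coefficients at any point of $G_2(\A_f)$ are the $a_\Phi(f)$ multiplied by rational numbers and roots of unity. So they too are algebraic. The center of the enveloping algebra acts on each $\Wh_f$ that occurs by a character, by multiplicity one. These $\Wh_f$ are proportional to left translates of one another, so the character does not depend on $f$. By Lemma \ref{lem:Z}(1), the center acts on $\Phi$ by the same character, and $\Phi$ is an automorphic form in the usual sense.

\end{document}
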